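# The variety generated by the involutive quantales of completely distributive lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathsf Q(L)$ be the quantale of join-continuous endomaps of a complete lattice $L$. Santocanale proved that a non-trivial cyclic element forces $\mathsf Q(L)$ to be involutive and distributive. He asked which involutive residuated lattices embed into such a quantale, and which variety these quantales generate. We answer both questions. The embeddable algebras already form a variety: they are exactly the homomorphic images of algebras of weakening relations. The same holds for non-cyclic dualizing elements. This variety has no finite basis and its equational theory is undecidable. For chains, two identities characterize embeddability, which extends Holland's theorem on lattice-ordered groups. If $\mathsf Q(L)$ is not required to be involutive, then every residuated lattice embeds into some $\mathsf Q(L)$.

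## 1. Introduction

Let $L$ be a complete lattice. Its join-continuous endomaps form a quantale $\mathsf Q(L)$, and therefore a residuated lattice. Building on [4], Santocanale [17] established the following statement.

**Theorem** ([17]). *If $\mathsf Q(L)$ has a cyclic element other than its top, then $L$ is completely distributive and $\mathsf Q(L)$ is involutive, in a unique way. In particular, every algebra embedding into $\mathsf Q(L)$ is then distributive.*

The same conclusion was later drawn from the existence of a dualizing element [18]; see [3] for categorical versions. The paper [17] presents distributivity as an obstacle to representation theorems in the style of Cayley and Holland. It asks for a description of the subalgebras of the involutive $\mathsf Q(L)$, and of their equational theory.

We replace distributivity by a condition that is necessary and sufficient. For a poset $P$, let $\mathsf W(P)$ be the involutive residuated lattice of weakening relations on $P$.

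**Theorem** (Theorem 7). *An involutive residuated lattice embeds into an involutive $\mathsf Q(L)$ if and only if it is a homomorphic image of a subalgebra of some $\mathsf W(P)$, if and only if it satisfies the identities valid in all the $\mathsf W(P)$.*

The embeddable algebras thus form a variety $\mathcal V$. The theorem also holds for non-cyclic dualizing elements, and in the plain language of residuated lattices.

The closest earlier work is on representability by weakening relations. Jipsen and Šemrl [12] showed that the representable algebras are not closed under homomorphic images, the odd Sugihara chains being counterexamples. Craig and Robinson [2] study the non-cyclic notion. Our theorem says that passing from posets to completely distributive lattices adds precisely the missing quotients.

For chains, which motivated [17], the answer is finite.

**Theorem** (Theorem 9). *An involutive residuated lattice embeds into $\mathsf Q(C)$, for some complete chain $C$, if and only if it satisfies $0\le 1$ and $(x\wedge1)\vee(x^\star\wedge1)=1$.*

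Lattice-ordered groups satisfy both identities, so this contains Holland's theorem [10]. Other extensions of that theorem concern distributive lattice-ordered monoids [1], idempotent semirings [6] and distributive $\ell$-pregroups [5]. No such list of axioms exists for $\mathcal V$.

**Theorem** (Theorem 11). *The variety $\mathcal V$ has no equational basis in finitely many variables. Its equational theory is recursively enumerable and undecidable.*

Finally, we look beyond complete distributivity. The Cayley theorem of Galatos and Horčík [6] represents a residuated lattice by residuated maps with the help of a conucleus. No conucleus is needed.

**Theorem** (Theorem 12). *Every residuated lattice embeds into some $\mathsf Q(L)$.*

We also show that the lattice $\mathsf Q(L)$ can carry an order-reversing involution while $L$ is not even modular. By [18], this cannot happen for finite $L$.

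Section 2 collects the tools. Sections 3 and 4 give the two constructions that are combined in Section 5 into the main theorem. Section 6 treats chains, Section 7 the equational theory, and Section 8 arbitrary complete lattices.

## 2. Definitions and elementary results

**Residuated lattices.** We use the signature $\wedge,\vee,\circ,\backslash,/,1$, without bounds, and write $xy$ for $x\circ y$. An element $d$ is *cyclic* if $x\backslash d=d/x$ for all $x$. It is *dualizing* if $d/(x\backslash d)=x=(d/x)\backslash d$ for all $x$.

A *Frobenius* residuated lattice has an additional constant naming a dualizing element. It is *involutive* if this constant, then written $0$, is also cyclic. In that case we put $x^\star=x\backslash 0$, and we have
$$x\backslash y=(y^\star x)^\star,\qquad y/x=(xy^\star)^\star,\qquad xy\le z\iff yz^\star\le x^\star\iff z^\star x\le y^\star .$$
So a map between involutive residuated lattices is a homomorphism as soon as it preserves $\vee,\circ,1,\star$.

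Let $o_L(x)=\bigvee\{t\mid x\not\le t\}$. We rely on the following results.

**Theorem 1** ([17, 18]). *Let $L$ be a complete lattice.*

1. *If $\mathsf Q(L)$ has a cyclic element $c\neq\top$, then $L$ is completely distributive and $c=o_L$. If $\mathsf Q(L)$ has a dualizing element, then $L$ is completely distributive.*
2. *If $L$ is completely distributive, then $o_L$ is cyclic and dualizing. Moreover, $o_L\le \mathrm{id}$ if and only if $L$ is a chain.*
3. *An element $d$ of an involutive residuated lattice is dualizing if and only if $d^\star$ is invertible.*

**Idempotent relations.** For relations $R,S$ on a set $X$ and $U\subseteq X$, put
$$RS=\{(x,z)\mid \exists y\;\, xRySz\},\quad R^\star=\{(x,y)\mid (y,x)\notin R\},\quad R[U]=\{x\mid \exists y\in U\;\, xRy\}.$$
Let $\lhd$ be a relation on $X$ with ${\lhd}{\lhd}={\lhd}$. Define
$$\mathsf W(X,\lhd)=\{R\mid {\lhd}R{\lhd}=R\},\qquad \mathsf L(X,\lhd)=\{U\mid {\lhd}[U]=U\}.$$
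Both are complete lattices whose joins are unions.

**Lemma 2.** *The lattice $L=\mathsf L(X,\lhd)$ is completely distributive, and $R\mapsto R[-]$ is an isomorphism of quantales $\mathsf W(X,\lhd)\to \mathsf Q(L)$. In $\mathsf W(X,\lhd)$ the unit is $\lhd$, the meet of $R$ and $S$ is ${\lhd}(R\cap S){\lhd}$, and the involution is $R^\dagger={\lhd}R^\star{\lhd}$.*

*Proof.* The map preserves order and composition. Its inverse sends $f$ to $\{(x,y)\mid x\in f({\lhd}[\{y\}])\}$, because each $U\in L$ is the union of the sets ${\lhd}[\{y\}]$ with $y\in U$. The formulas for the unit and for meets are clear.

For $S\in\mathsf W(X,\lhd)$ we have ${\lhd}S^\star\subseteq S^\star$ and $S^\star{\lhd}\subseteq S^\star$. So $S^\dagger$ is the greatest element of $\mathsf W(X,\lhd)$ contained in $S^\star$. Hence, for $R\in \mathsf W(X,\lhd)$,
$$R\subseteq S^\dagger\iff RS\text{ is irreflexive}\iff SR\text{ is irreflexive}.$$
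In particular, $R\subseteq{\lhd}^\dagger$ if and only if $R$ is irreflexive. It follows that ${\lhd}^\dagger$ is cyclic and that $S\backslash{\lhd}^\dagger=S^\dagger$.

If $\lhd$ is empty, everything is trivial. Otherwise there are $x\lhd z\lhd y$. Then $(z,z)$ belongs to the top element ${\lhd}X^2{\lhd}$, which therefore differs from ${\lhd}^\dagger$. Theorem 1 completes the proof. ∎

If $\alpha$ is an automorphism of $(X,\lhd)$, put $\Gamma_\alpha=\{(x,y)\mid x\lhd\alpha(y)\}$. Since $\Gamma_\alpha\Gamma_\beta=\Gamma_{\alpha\beta}$, this element of $\mathsf W(X,\lhd)$ is invertible, so $\Gamma_\alpha^\dagger$ is dualizing.

In a complete lattice, $x$ is *totally below* $y$ if every set with join above $y$ has a member above $x$.

**Theorem 3** (Raney [15]; see also [16]). *If $L$ is completely distributive, then its totally below relation $\lhd$ is idempotent, and $y\mapsto\{x\mid x\lhd y\}$ is an isomorphism $L\to\mathsf L(L,\lhd)$.*

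Under this isomorphism, an automorphism $\alpha$ of $L$ corresponds to $\Gamma_\alpha$. So every dualizing element of $\mathsf Q(L)\cong\mathsf W(L,\lhd)$ has the form $\Gamma_\alpha^\dagger$.

**Weakening relations.** For a preordered set $P$, let $\mathsf W(P)=\mathsf W(P,\le)$. Here meets are intersections, $R^\dagger=R^\star$, and
$$R\backslash S=\{(x,y)\mid \forall z\,(zRx\Rightarrow zSy)\}.$$
An element of $\mathsf W(P)$ lies above $1$ if and only if it is reflexive. The algebra is unchanged if $P$ is replaced by its quotient poset. For a poset $P$, the automorphisms of the lattice of downsets come from automorphisms $\alpha$ of $P$. So the dualizing elements of $\mathsf W(P)$ are the $\Gamma_\alpha^\star$.

## 3. Quotients of algebras of weakening relations

Saturated models give a classical proof that representable relation algebras are closed under homomorphic images, see [8]. In the ordered setting that argument destroys the reflexivity of the unit. What remains is an idempotent relation, and this is all that Lemma 2 needs.

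**Proposition 4.** *Let $P$ be a poset, let $B$ be a subalgebra of the residuated lattice $\mathsf W(P)$, and let $\varphi:B\to A$ be a surjective homomorphism. Then there is an embedding $h:A\to\mathsf Q(L)$ with $L$ completely distributive.*

*Given $d\in B$ that is dualizing in $\mathsf W(P)$, we can arrange that $h(\varphi(d))$ is dualizing in $\mathsf Q(L)$, and equal to $o_L$ if $d=0$.*

*Proof.* If $d$ is given, write $d=\Gamma_\alpha^\star$. The operations of $\mathsf W(P)$ are first-order definable. By passing to an elementary extension, we may therefore assume that $(P,(R)_{R\in B},\alpha)$ is $(|B|+\aleph_0)^+$-saturated. Put
$$\Phi_a=\varphi^{-1}(a),\qquad h(a)=\bigcap\Phi_a,\qquad {\lhd}=h(1).$$
Each $\Phi_a$ is closed under binary intersections. If $\varphi(S)\ge a$, then $h(a)\subseteq S$, because $R\cap S\in\Phi_a$ for $R\in\Phi_a$. In particular $h$ is monotone. Saturation gives three facts, for $S\in B$:

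- (S1) if $h(a)\subseteq S$, then $R\subseteq S$ for some $R\in\Phi_a$;
- (S2) $h(a)h(b)=\bigcap\{RR'\mid R\in\Phi_a,\ R'\in\Phi_b\}$;
- (S3) if $(z,x)\in h(a)$ implies $zSy$ for all $z$, then $(x,y)\in R\backslash S$ for some $R\in\Phi_a$.

By (S1), $h(a)\subseteq h(b)$ implies $a\le b$.

*Products.* By (S2), $h(ab)\subseteq h(a)h(b)$. Conversely, let $T\in\Phi_{ab}$ and $R\in\Phi_a$. Then $\varphi(R\backslash T)\geq b$, so $h(a)h(b)\subseteq R(R\backslash T)\subseteq T$. Thus $h(ab)=h(a)h(b)$. It follows that $\lhd$ is idempotent and that $h$ takes its values in $\mathsf W(P,\lhd)$.

If $U,U'\in\Phi_c$, then ${\lhd}\subseteq U\backslash U'$ and ${\lhd}\subseteq U'/U$. Hence $U{\lhd}$ and ${\lhd}U$ are contained in $h(c)$. Since also $h(c)={\lhd}h(c){\lhd}\subseteq{\lhd}U{\lhd}$, we obtain
$$h(\varphi(U))={\lhd}U{\lhd}\qquad(U\in B).\tag{1}$$

*Joins and meets.* We have
$$h(a\vee b)\subseteq\bigcap\{R\cup S\mid R\in\Phi_a,\ S\in\Phi_b\}=h(a)\cup h(b).$$
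For $R\in\Phi_a$ and $S\in\Phi_b$, equation (1) gives
$$h(a\wedge b)={\lhd}(R\cap S){\lhd}\supseteq{\lhd}(h(a)\cap h(b)){\lhd}.$$
The opposite inclusions follow from monotonicity.

*Residuals.* Clearly $h(a)h(a\backslash b)\subseteq h(b)$. Let $T\in\mathsf W(P,\lhd)$ satisfy $h(a)T\subseteq h(b)$, and fix $S\in\Phi_b$. By (S3), $T\subseteq\bigcup_{R\in\Phi_a}R\backslash S$. By (1), $T={\lhd}T{\lhd}\subseteq h(a\backslash b)$. The other residual is symmetric. So $h$ is an embedding into $\mathsf W(P,\lhd)$, and Lemma 2 applies.

*The constant.* We have $(R\backslash d)\backslash d=\Gamma_\alpha R\,\Gamma_\alpha^{-1}$, which is the image of $R$ under $\alpha$. The inverse of this operation is $R\mapsto d/(d/R)$. Both operations fix $1$ and preserve the congruence $\ker\varphi$. So $\alpha$ permutes $\Phi_1$ and is an automorphism of $(P,\lhd)$. Put
$$\Delta=\{(x,y)\mid x\lhd\alpha(y)\}=\bigcap_{E\in\Phi_1}E\,\Gamma_\alpha .$$
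Then $\Delta^\star=\bigcup_{E\in\Phi_1}d/E$, and each $d/E$ lies in $\Phi_{\varphi(d)}$. By (1), $\Delta^\dagger=h(\varphi(d))$, which is therefore dualizing. If $d=0$, then $\alpha=\mathrm{id}$ and $h(\varphi(d))={\lhd}^\dagger$. ∎

## 4. Generic points

We now go in the opposite direction. A completely distributive lattice may have no completely join-prime elements, so we construct points, in the manner of the Rasiowa–Sikorski lemma.

**Proposition 5.** *Let $L$ be completely distributive. Every countable involutive subalgebra $A$ of $\mathsf Q(L)$ is the image of an involutive subalgebra $B$ of some $\mathsf W(P)$ under a homomorphism.*

*Given $d\in A$ that is dualizing in $\mathsf Q(L)$, we can arrange that $d$ is the image of a dualizing element of $\mathsf W(P)$.*

*Proof.* By Theorem 3 and Lemma 2, we may regard $A$ as a subalgebra of some $\mathsf W(X,\lhd)$. If $d$ is given, write $d=\Gamma_\alpha^\dagger$. Then $A$ contains $\Gamma_\alpha$ and its inverse $\Gamma_\alpha\backslash 1$. The operations are first-order definable, so by the Löwenheim–Skolem theorem we may assume that $X$ is countable.

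A *point* is a sequence $p=(p_n^-,p_n^+)_{n\ge0}$ of pairs of elements of $X$ such that:

- $p_n^-\lhd p_{n+1}^-\lhd p_{n+1}^+\lhd p_n^+$ for all $n$;
- for all $z\in X$ and $R\in A$, there is $n$ such that $zRp_n^-$ holds or $zRp_n^+$ fails.

Notice that $p_m^-\lhd p_n^+$ for all $m,n$. Let $P$ be the set of points.

Whenever $x\lhd y$, there is a point with $(p_0^-,p_0^+)=(x,y)$. To see this, enumerate the pairs $(z,R)$. At stage $n$, choose $p_n^-\lhd w_1\lhd w_2\lhd w_3\lhd p_n^+$. Continue with $(w_2,w_3)$ if $zRw_2$, and with $(w_1,w_2)$ otherwise.

For $R\in A$, define two relations on $P$:
$$R^+=\{(p,q)\mid p_m^-Rq_n^+\text{ for all }m,n\},\qquad R^-=\{(p,q)\mid p_m^+Rq_n^-\text{ for some }m,n\}.$$
Both depend monotonically on $R$. We claim that:

- (a) $R^-\subseteq R^+$ and $(R\cup S)^-=R^-\cup S^-$;
- (b) $(R^\dagger)^+=(R^-)^\star$, and hence $(R^\dagger)^-=(R^+)^\star$;
- (c) $R^+S^+\subseteq(RS)^+$ and $(RS)^-\subseteq R^-S^-$;
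- (d) $R^-\subseteq S^+$ implies $R\subseteq S$.

Item (a) is immediate. For (b), if $q_n^+Rp_m^-$, then $(p_m^-,q_n^+)\notin R^\dagger$. Conversely, if $(p_m^-,q_n^+)\notin R^\dagger$, then $(p_{m+1}^-,q_{n+1}^+)\notin R^\star$, that is, $q_{n+1}^+Rp_{m+1}^-$.

For (c), let $pR^+qS^+r$ and fix $m,n$. We have $p_m^-Rq_k^+$ for every $k$. Since $q$ is a point, $p_m^-Rq_k^-$ for some $k$. As $q_k^-Sr_n^+$, we get $(p_m^-,r_n^+)\in RS$. Next, suppose that $(p_m^+,r_n^-)\in RS=R{\lhd}S$, say $p_m^+\,R\,x\lhd y\,S\,r_n^-$. A point $q$ starting with $(x,y)$ satisfies $pR^-qS^-r$.

For (d), let $xRy$, and choose $x\lhd x'\,R\,y'\lhd y$. Take points $p$ and $q$ starting with $(x,x')$ and $(y',y)$. Then $pR^-q$, so $pS^+q$, so $xSy$.

The relation ${\lhd}^+$ is reflexive, and it is transitive by (c). Use it to preorder $P$. By (c), each $R^+$ belongs to $\mathsf W(P)$. Put
$$B'=\{(T,R)\in\mathsf W(P)\times A\mid R^-\subseteq T\subseteq R^+\}.$$
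By (a), (b) and (c), $B'$ contains the unit and is closed under joins, involution and products. So it is a subalgebra. Its first projection is injective by (d); let $B$ be the image. Its second projection is onto $A$, since $(R^+,R)\in B'$. This proves the first statement.

For the second, observe that $zR\,\alpha(w)$ holds if and only if $(z,w)\in R\,\Gamma_\alpha$, and similarly for $\alpha^{-1}$. So $\alpha$, applied coordinatewise, is an automorphism of the preordered set $P$. Therefore $\Gamma_\alpha^+=\{(p,q)\mid p\le\alpha(q)\}$ is invertible in $\mathsf W(P)$. The dualizing element $(\Gamma_\alpha^+)^\star$ belongs to $B$ and is mapped to $d$. ∎

## 5. The subalgebras of the involutive $\mathsf Q(L)$ form a variety

To obtain embeddings into a single $\mathsf Q(L)$, we need to absorb products.

**Lemma 6.** *Every product $\prod_{i\in I}\mathsf W(P_i)$ embeds into some $\mathsf W(P)$ as an involutive residuated lattice. The embedding preserves dualizing elements.*

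*Proof.* We may discard the empty $P_i$ and assume that $I\neq\emptyset$. Choose a densely ordered chain $D$ and a surjection $\pi:D\to I$. Let $P$ be the ordinal sum of the blocks $P_{\pi(k)}$, for $k\in D$. Let $N$ be the set of pairs $(p,q)$ such that the block of $p$ strictly precedes the block of $q$. By density, $NN=N$.

For a family $R=(R_i)$, let $\bar R$ be the relation that is $R_{\pi(k)}$ on the block $k$ and contains no other pairs. Since $N\bar R$ and $\bar RN$ are contained in $N$, we have
$$(N\cup\bar R)(N\cup\bar S)=N\cup\overline{RS},\qquad (N\cup\bar R)^\star=N\cup\overline{R^\star}.$$
The injective map $R\mapsto N\cup\bar R$ also preserves joins and the unit. It preserves dualizing elements by Theorem 1(3). ∎

**Theorem 7.** *For an involutive residuated lattice $A$, the following are equivalent:*

1. *$A$ embeds into $\mathsf Q(L)$ for some completely distributive lattice $L$;*
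2. *$A$ is a homomorphic image of a subalgebra of $\mathsf W(P)$ for some poset $P$;*
3. *$A$ satisfies every identity valid in all the $\mathsf W(P)$.*

*The same equivalence holds for residuated lattices. It also holds for Frobenius residuated lattices, where $\mathsf Q(L)$ and $\mathsf W(P)$ are equipped with arbitrary dualizing elements.*

*Proof.* The argument is the same in the three cases. An identity that fails in $\mathsf Q(L)$ fails in a countable subalgebra. By Proposition 5, it then fails in some $\mathsf W(P)$. So (1) implies (3). By Birkhoff's theorem and Lemma 6, (3) implies (2). By Proposition 4, (2) implies (1). ∎

We write $\mathcal V$ for the variety of involutive residuated lattices described by Theorem 7. Together with Theorem 1, we obtain the announced sharpening of [17, 18].

**Corollary 8.** *If $\mathsf Q(L)$ has a non-trivial cyclic element or a dualizing element, then $\mathsf Q(L)$ is a homomorphic image of a subalgebra of some $\mathsf W(P)$. No stronger universal conclusion is available: a universal sentence holds in all the involutive $\mathsf Q(L)$ if and only if it holds in $\mathcal V$.*

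Homomorphic images cannot be avoided. Indeed, $0=1$ holds in $\mathsf Q([0,1])$, and it fails in $\mathsf W(P)$ whenever $P\ne\emptyset$.

*Remark.* The signature of [12] includes $\bot$ and $\top$. In that signature, the variety generated by the $\mathsf W(P)$ consists of the subalgebras of *products* of involutive $\mathsf Q(L)$. Indeed, Propositions 4 and 5 respect bounds, since $h(\varphi(\emptyset))=\emptyset$ and $\emptyset^+=\emptyset$. Lemma 6 is replaced by Jónsson's lemma, together with the embedding of an ultraproduct of the $\mathsf W(P_i)$ into $\mathsf W(P)$, where $P$ is the ultraproduct of the $P_i$.

## 6. Holland's theorem for involutive residuated lattices

**Theorem 9.** *An involutive residuated lattice $A$ embeds into $\mathsf Q(C)$, for some complete chain $C$, if and only if it satisfies*
$$0\le1\qquad\text{and}\qquad(x\wedge1)\vee(x^\star\wedge1)=1.\tag{2}$$

*Proof.* Complete chains are completely distributive, and the first identity holds in $\mathsf Q(C)$ by Theorem 1(2). The second holds in every $\mathsf W(P)$, since each pair $(p,p)$ belongs to $R$ or to $R^\star$. So it holds in $\mathsf Q(C)$ by Theorem 7.

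Conversely, assume (2). We start, as Holland does, from a chain of cosets. We then replace each coset by a copy of $\mathbb Q$, in order to account for the involution.

*Step 1: consequences of (2).* Since $xx^\star\le0\le1$ and $x^\star x\le 0\le1$, we have
$$b^\star a^\star\le(ab)^\star,\qquad(a\backslash b)^\star=b^\star a\le b\backslash a,\qquad(b/a)^\star=ab^\star\le a/b.\tag{3}$$
Put $u=(b/a)\wedge1$ and $v=(a/b)\wedge1$. By (2) and (3), $u\vee v=1$. Moreover, $ua$ and $vb$ are below $a\wedge b$. So $ay\wedge by=(u\vee v)(ay\wedge by)\le uay\vee vby\le(a\wedge b)y$, that is,
$$(a\wedge b)y=ay\wedge by.\tag{4}$$

*Step 2: a total preorder.* Fix $a_0\not\le b_0$ and put $e=a_0\backslash b_0$, so that $1\not\le e$. By Zorn's lemma, take $F$ maximal among the lattice filters that contain $1$, are closed under products, and omit $e$. We claim that
$$u\in F\quad\text{or}\quad u^\star\in F,\qquad\text{for each }u\in A.\tag{5}$$
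Suppose not, and put $u_1=u\wedge1$ and $u_2=u^\star\wedge1$. The elements lying above some $(fu_i)^n$, with $f\in F$ and $f\le 1$, form a filter that is closed under products and contains $F$ and $u_i$. By maximality, there are $f\in F$ with $f\le1$, and $n$, such that $(fu_i)^n\le e$ for both $i$.

By (2), $f=fu_1\vee fu_2$. So $f^{2n}$ is a join of words in which one of the letters $fu_1,fu_2$ occurs at least $n$ times. Both letters are below $1$, so $f^{2n}\le e$. This contradiction proves (5).

Write $x\preceq y$ if $x\backslash y\in F$. This is a preorder containing $\le$, and it is total by (3) and (5). Write $x\prec y$ if $y\not\preceq x$. Left multiplications preserve $\preceq$. Moreover, $x\wedge y$ and $x\vee y$ are a minimum and a maximum of $x,y$ for $\preceq$. We shall use four implications:

- (i) if $a^\star y\prec x$, then $y\preceq ax$;
- (ii) if $a^\star y\prec z\preceq bx$, then $(ab)^\star y\prec x$;
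- (iii) if $y\preceq az$ and $b^\star z\prec x$, then $(ab)^\star y\prec x$;
- (iv) if $(ab)^\star y\prec x$, then $a^\star y\prec bx$ or $b^\star bx\prec x$.

For (i), we have $x\backslash(a^\star y)\notin F$. By (5), $F$ contains $(x\backslash(a^\star y))^\star=(y\backslash a)x$, which is below $y\backslash(ax)$. For (ii), $x\preceq(ab)^\star y$ would give $bx\preceq b(ab)^\star y\le a^\star y$. For (iii), $(ab)^\star y\preceq(ab)^\star az\le b^\star z\prec x$. For (iv), if both alternatives fail, then $x\preceq b^\star bx\preceq b^\star a^\star y\le(ab)^\star y$, by (3).

*Step 3: the representation.* On $X=A\times\mathbb Q$, define
$$(y,t)\;R_a\;(x,s)\iff\begin{cases}y\preceq ax,&\text{if }t<s,\\ a^\star y\prec x,&\text{if }t\ge s.\end{cases}$$
By (i), the condition $a^\star y\prec x$ is always sufficient, and the condition $y\preceq ax$ is always necessary. By (4), $R_{a\vee b}=R_a\cup R_b$.

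Suppose that $(y,t)\,R_a\,(z,r)\,R_b\,(x,s)$. Then $y\preceq az$ and $z\preceq bx$, so $y\preceq abx$. If $t\ge s$, then $t\ge r$ or $r\ge s$, and (ii) or (iii) gives $(ab)^\star y\prec x$. Thus $R_aR_b\subseteq R_{ab}$.

Conversely, suppose that $(y,t)\,R_{ab}\,(x,s)$, so that $y\preceq abx$. We find an intermediate element of the form $(bx,r)$. If $t<s$, any $r$ with $t<r<s$ will do. If $t\ge s$, apply (iv): take any $r<s$ in the first alternative, and any $r>t$ in the second. So $R_aR_b=R_{ab}$, and there are always infinitely many choices for $r$. In particular, ${\lhd}=R_1$ is idempotent and $R_a\in\mathsf W(X,\lhd)$.

Unfolding the definitions, $(y,t)\,(R_a)^\star\,(x,s)$ means $y\preceq a^\star x$ if $t\le s$, and $ay\prec x$ if $t>s$. So $(R_a)^\star$ and $R_{a^\star}$ agree on the pairs with $t\neq s$. By (i), $R_{a^\star}\subseteq(R_a)^\star$, whence $R_{a^\star}\subseteq(R_a)^\dagger$.

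Now let $\xi\,(R_a)^\star\,\eta\lhd\zeta$. Choose $\eta\lhd\eta'\lhd\zeta$ such that $\eta'$ and $\xi$ have different rational coordinates. Then $\xi\,(R_a)^\star\,\eta'$, so $\xi R_{a^\star}\eta'$, so $\xi R_{a^\star}\zeta$. It follows that $(R_a)^\dagger=R_{a^\star}$.

Thus $a\mapsto R_a$ is a homomorphism into $\mathsf W(X,\lhd)$. As $e\notin F$, the pair consisting of $(a_0,0)$ and $(1,1)$ belongs to $R_{a_0}$ and not to $R_{b_0}$.

*Step 4: conclusion.* Letting $a_0,b_0$ vary, we embed $A$ into a product of members of $\mathcal V$. By Theorem 7, $A$ embeds into a single involutive $\mathsf Q(L)$. The embedding preserves constants, so $o_L\le\mathrm{id}$. By Theorem 1(2), $L$ is a chain. ∎

A lattice-ordered group satisfies (2) with $0=1$ and $x^\star=x^{-1}$. Its elements are sent to invertible elements of $\mathsf Q(C)$, that is, to automorphisms of $C$. This is Holland's theorem.

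## 7. The equational theory of the involutive $\mathsf Q(L)$

A relation algebra is an involutive residuated lattice, with $a^\star=\neg(a^\smile)$. Representable relation algebras belong to $\mathcal V$, since the algebra of all relations on a set is $\mathsf W(P)$ for an antichain $P$.

We transfer negative results from relation algebras; non-finite basis theorems for other fragments of the calculus of relations are in [9]. Our language has neither complement nor bounds, so we simulate both around a single point.

Let $\mathfrak A$ be a finite simple relation algebra. Take a variable $x_a$ for each $a\in\mathfrak A$, and put $\tau=\bigvee_ax_a$. Let $\Sigma$ consist of the terms $x_a$, $x_a\vee x_b$, $x_ax_b$ and $x_a^\star$. For $s\in\Sigma$, let $\bar s\in\mathfrak A$ be the complement of the value of $s$ under $x_a\mapsto a$. Let $\Psi$ consist of the terms $s\wedge x_{\bar s}$ and $(s\vee x_{\bar s})^\star$, for $s\in\Sigma$. Consider the identity
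$$\varepsilon_{\mathfrak A}:\qquad 1\;\le\;\tau^\star\;\vee\;\tau\tau\tau^\star\;\vee\;\tau^\star\tau\tau\;\vee\;\bigvee_{\psi\in\Psi}\tau\psi\tau .$$

**Lemma 10.** *The following are equivalent: (1) $\mathfrak A$ is representable; (2) $\mathfrak A\in\mathcal V$; (3) $\varepsilon_{\mathfrak A}$ fails in $\mathcal V$.*

*Proof.* We have seen that (1) implies (2). Under $x_a\mapsto a$, the right-hand side of $\varepsilon_{\mathfrak A}$ evaluates to $\bot$. So (2) implies (3).

Assume (3). By Theorem 7, the identity fails in some $\mathsf W(P)$; we identify terms with their values there. Some pair $(p,p)$ lies outside the right-hand side. Put
$$Y=\{y\mid p\,\tau\,y\text{ and }y\,\tau\,p\},\qquad k(a)=x_a\cap Y^2 .$$
Since $(p,p)\notin\tau^\star$, we have $p\in Y$. Suppose that $y,z\in Y$ and $y\,\tau\,w\,\tau\,z$. Then $p\,\tau\,w$, because $(p,p)\notin\tau\tau\tau^\star$. Also $w\,\tau\,p$, because $(p,p)\notin\tau^\star\tau\tau$. So $w\in Y$. As $x_a\subseteq\tau$ for all $a$, it follows that $(x_ax_b)\cap Y^2=k(a)k(b)$.

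Each $\psi\in\Psi$ is disjoint from $Y^2$, since $(p,p)\notin\tau\psi\tau$. Hence $s\cap Y^2$ is the complement of $k(\bar s)$ in $Y^2$, for each $s\in\Sigma$. Taking $s=x_a$ shows that $k$ preserves complements. The other terms of $\Sigma$ then show that $k$ preserves joins, products and $\star$. So it also preserves converses.

If $a\neq\bot$, then $\top a\top=\top$ by simplicity, and $k(\top)=Y^2\neq\emptyset$. So $k(a)\neq\emptyset$, and $k$ is injective. Finally, $k(1)$ is an equivalence relation on $Y$ that is a unit for every $k(a)$. Factoring it out yields a representation of $\mathfrak A$. ∎

**Theorem 11.**

1. *The equational theory of $\mathcal V$ is recursively enumerable and undecidable.*
2. *It is undecidable whether a finite algebra embeds into an involutive $\mathsf Q(L)$.*
3. *$\mathcal V$ has no equational basis in finitely many variables.*
4. *$\mathcal V$ is not generated by the involutive $\mathsf Q(L)$ with $L$ finite.*

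*Proof.* Validity of an identity in all the $\mathsf W(P)$ amounts to validity of a first-order sentence. This gives enumerability. Hirsch and Hodkinson [7] proved that representability of finite relation algebras is undecidable. A finite relation algebra is representable if and only if its simple factors are, and these factors can be computed. So Lemma 10 yields (1) and (2).

Jónsson [13] exhibited, for each $n$, a finite simple non-representable relation algebra whose $n$-generated subalgebras are all representable. Such an algebra satisfies every $n$-variable identity of $\mathcal V$. By Lemma 10, it is not in $\mathcal V$. This proves (3).

For (4), let $\mathfrak A$ be the relation algebra generated by the order of $\mathbb Q$, whose atoms are $<$, $=$ and $>$. It is representable, but not on a finite set. So $\varepsilon_{\mathfrak A}$ fails in $\mathcal V$, while the proof of Lemma 10 shows that it holds in $\mathsf W(P)$ for finite $P$. By Birkhoff's representation of finite distributive lattices, these $\mathsf W(P)$ are exactly the involutive $\mathsf Q(L)$ with $L$ finite. ∎

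## 8. Beyond complete distributivity

The restrictions found above are due entirely to the involution of $\mathsf Q(L)$.

**Theorem 12.** *Every residuated lattice $A$ embeds into $\mathsf Q(L)$, for some complete lattice $L$.*

*Proof.* Let $X$ be the rooted tree in which each node $x$ has children $x_c^i$, for $c\in A$ and $i\in\{0,1,2,3\}$. Orient and label its edges by
$$x_c^i\xrightarrow{\;c\;}x\quad(i=0,1),\qquad x\xrightarrow{\;c\;}x_c^i\quad(i=2,3).$$
Write $y\overset{d}{\Rightarrow}x$ if there is a directed path from $y$ to $x$ whose labels, read in order, have product $d$. The empty path has product $1$. Since $X$ is a tree, there is at most one directed path from $y$ to $x$.

Let $L$ be the set of those $U\subseteq A\times X$ such that:

- (L1) each set $\{a\mid(a,x)\in U\}$ is an ideal of $A$, possibly empty;
- (L2) if $y\xrightarrow{c}x$ and $(ac,x)\in U$, then $(a,y)\in U$;
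- (L3) if $(a,x_c^0)\in U$ and $(a,x_c^1)\in U$, then $(ac,x)\in U$.

This set is closed under intersections, so it is a complete lattice.

For $b\in A$, the map $U\mapsto b\backslash U=\{(a,x)\mid(ba,x)\in U\}$ sends $L$ to $L$ and preserves intersections. Let $\lambda_b\in\mathsf Q(L)$ be its left adjoint. We have
$$1\backslash U=U,\qquad(bb')\backslash U=b'\backslash(b\backslash U),\qquad(b\vee b')\backslash U=(b\backslash U)\cap(b'\backslash U).$$
So $\lambda$ preserves the unit, products and joins.

Let $[a,x]$ be the least element of $L$ containing $(a,x)$. Then $\lambda_b[a,x]=[ba,x]$. By (L2) and (L3), $[c,x]=[1,x_c^0]\vee[1,x_c^1]$. Hence the elements $[1,x]$ generate $L$ under joins, and join-continuous maps can be compared on them. We claim that
$$[a,x]=\{(e,y)\mid y\overset{d}{\Rightarrow}x\text{ and }ed\le a,\text{ for some }d\}.\tag{6}$$
The right-hand side contains $(a,x)$. It is contained in $[a,x]$, by (L1) and (L2), and it clearly satisfies these two conditions.

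For (L3), suppose that it contains $(e,z_c^0)$ and $(e,z_c^1)$. The node $x$ lies outside the subtree rooted at one of $z_c^0,z_c^1$. The path from that child to $x$ begins with the edge to $z$. So $z\overset{d}{\Rightarrow}x$ with $ecd\le a$, as required. This proves (6).

By (6), $[a,x]\subseteq[b,x]$ implies $a\le b$, so $\lambda$ is injective. Also by (6),
$$[a,x]\cap[b,x]=[a\wedge b,x],\qquad b\backslash[a,x]=[b\backslash a,x].$$
Let $g\in\mathsf Q(L)$. Evaluating at the $[1,x]$, we see that $g\le\lambda_a$ and $g\le\lambda_b$ imply $g\le\lambda_{a\wedge b}$. Likewise, $\lambda_bg\le\lambda_a$ implies $g\le\lambda_{b\backslash a}$. So $\lambda$ preserves $\wedge$ and $\backslash$.

Finally, suppose that $g\lambda_b\le\lambda_a$. For $i=2,3$, (L2) gives $[1,x]\subseteq\lambda_b[1,x_b^i]$. Hence
$$g[1,x]\subseteq[a,x_b^2]\cap[a,x_b^3].$$
Let $(e,y)$ belong to this intersection. The node $y$ lies outside the subtree rooted at one of $x_b^2,x_b^3$. The path from $y$ to that child ends with the edge from $x$. So $y\overset{d}{\Rightarrow}x$ with $edb\le a$, and therefore $(e,y)\in[a/b,x]$. Thus $g\le\lambda_{a/b}$, and $\lambda$ preserves $/$. ∎

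For finite $L$, self-duality of the lattice $\mathsf Q(L)$ already implies distributivity [18]. The next statement, with $K$ non-modular, shows that finiteness cannot be dropped. So an involution of the order alone does not suffice in Theorem 1.

**Proposition 13.** *Every complete lattice $K$ is a direct factor of a complete lattice $L$ such that the lattice $\mathsf Q(L)$ is isomorphic to $L$ and has an order-reversing involution.*

*Proof.* Write $M^\partial$ for the order dual of $M$. We use standard facts about complete lattices and join-continuous maps [4, 14]. Products are also coproducts. The tensor product distributes over them, and its unit is the two-element lattice $\mathbf 2$. Finally, $\mathsf Q(L)\cong(L\otimes L^\partial)^\partial$.

Let $\mathcal K$ be the countable set of isomorphism types obtained from $K$ and $\mathbf 2$ by $\otimes$ and $\partial$. Put $L=\prod_{M\in\mathcal K}M^{\mathbb N}$. Then $L\cong L^\partial$ and $L\cong L\times L$. Moreover,
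$$L\otimes L\cong\prod_{M,M'\in\mathcal K}(M\otimes M')^{\mathbb N\times\mathbb N}\cong L,$$
because each $M\cong M\otimes\mathbf 2$ occurs countably infinitely often in the middle product. Therefore $\mathsf Q(L)\cong L\cong L\times L^\partial$. Exchanging the two coordinates is an order-reversing involution. ∎

## 9. Conclusions and future steps

The subalgebras of the quantales $\mathsf Q(L)$ are now determined at three levels. For arbitrary $L$, they are all the residuated lattices. For completely distributive $L$, they form the variety generated by weakening relations, which is undecidable and has no finite basis. For chains, they are the involutive residuated lattices satisfying (2).

Two questions are not settled here. First, Theorem 9 assumes a cyclic dualizing element. A finite basis in the non-cyclic case would have to cover the distributive $\ell$-pregroups of [5], for which see also [11]. Second, we have not determined the complete lattices $L$ for which $\mathsf Q(L)$ embeds, as a residuated lattice, into an involutive $\mathsf Q(M)$. By Theorem 7, this is an equational property of $\mathsf Q(L)$.
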